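\documentclass[a4paper]{jpconf}
\usepackage{amssymb,amsmath,amsthm,bm,cite}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\kfr}{\mathfrak{k}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Orb}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{note*}{Note}

\begin{document}
\title{SU($n$) magnet: completeness of finite-gap integration\\ in the periodic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic Landau-Lifshitz equation on a circle, with values in an arbitrary adjoint orbit of a compact semisimple Lie group. We prove that every smooth solution is a limit, with all derivatives and on every bounded time interval, of real finite-gap solutions with exactly the same period and orbit. Over a generic orbit of SU($n$), in particular for the SU(3) magnet, the approximating solutions are written in Riemann $\theta$-functions. With curves of genus at most $g$ the error decays faster than any power of $g$.
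\end{abstract}

\section{Introduction}
The continuous SU(2) spin chain was solved by inverse scattering in \cite{Takh}. An integrable SU(3) chain appeared in \cite{SaRuij}, and was related to the spin-1 lattice and to coadjoint orbits in \cite{BH09}. Flows of this kind on adjoint orbits of compact groups were constructed in \cite{TT}. Bernatska and Holod \cite{BH13} separated variables for the SU(3) magnet over a generic orbit, and reduced the one-gap system to Abelian integrals on an elliptic curve. General methods for higher genus go back to \cite{Kr77,Dub,AHH}, and hierarchies with trigonal curves were integrated more recently in \cite{Ma,BS}.

All these finite-gap constructions give finite-dimensional families, and one has to ask whether the families approximate an arbitrary periodic solution. This is known for the Korteweg-de Vries equation \cite{Mar}, for $2\times2$ Dirac operators (see \cite{DM}), and for the Kadomtsev-Petviashvili equation \cite{Kr89}. The results closest to ours are due to Grinevich \cite{Gri} and to Klein and Kilian \cite{KK}. They concern closed space curves, whose unit tangents are states of the SU(2) magnet. For $n\times n$ operators with distinct leading eigenvalues Schmidt \cite{Sch} built a spectral theory on curves of infinite genus, and obtained global solutions of the associated focusing hierarchy. Global solutions over Hermitian symmetric orbits were obtained in \cite{PWW}. For another class of multicomponent systems, finite jets of initial data were matched by finite-gap solutions in \cite{QS}. To our knowledge, no approximation theorem was available for the SU($n$) magnet with $n\geqslant3$, over any orbit.

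Here we prove such a theorem for all compact semisimple groups and all orbits. In contrast to the $2\times2$ case, the gaps form several series which can come arbitrarily close to each other or coincide. We close all distant gaps at once, by a gauge transformation holomorphic outside a large circle in the spectral plane. The resonant denominators then occur only in divided differences, which are controlled by the maximum principle. The second new step shows that over a generic orbit of SU($n$) the singularities of the spectral data can be removed without changing the period, so that ordinary $\theta$-functions suffice.

The paper is arranged as follows. Section 2 describes the model, states the two theorems, and gives estimates for smooth solutions. In Section 3 we construct the finite-gap approximations over an arbitrary orbit. In Section 4 we integrate them over a generic orbit.

\section{Periodic problem for the magnet}
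\subsection{Dynamical system and its finite-gap solutions}
Let $G\subset\mathrm{SU}(n)$ be a compact connected semisimple group. Its algebra $\gfr$ consists of anti-Hermitian matrices. We put $\langle X,Y\rangle=-\Tr XY$ and write $|\cdot|$ for the Hilbert-Schmidt norm. Fix $0\neq A\in\gfr$, with adjoint orbit $\Orb$ and centralizer $K$; the group $K$ is connected. Then
$$\gfr=\kfr\oplus\mfr,\qquad \kfr=\ker\ad A,\qquad \mfr=[A,\gfr],\qquad J=(\ad A|_{\mfr})^{-1},$$
and the subscripts $\kfr$, $\mfr$ denote projections. Fix also an element $A_1$ of the centre of $\kfr$. The equation of motion for a field $S=fAf^{-1}$, $f(x,t)\in G$, is
\begin{equation}\label{LL}
S_t=(S_1)_x,\qquad S_1=(\ad S)^{-1}S_x+fA_1f^{-1},
\end{equation}
where $\ad S$ is inverted on $[S,\gfr]$. We take $x\in\Tbb=\Rbb/2\pi\mathbb{Z}$.

Over a degenerate orbit of SU(3) with $A_1=0$ the equation reads $S_t=\mathrm{const}\,[S,S_{xx}]$. Over a generic orbit of SU(3) it is, up to normalization, the equation $\partial_tL^{(0)}=\partial_xL^{(1)}$ of \cite{BH13}. There $A$ corresponds to the orbit constants $c_0$, $b_0$, and $A_1$ to $c_1$, $b_1$.

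Consider polynomials $L(\lambda)=\sum_{m=0}^NL_m\lambda^m$, $L_m\in\gfr$, such that for some $f\in G$
\begin{equation}\label{Constr}
L_0=fAf^{-1},\qquad L_1-fA_1f^{-1}\in[L_0,\gfr].
\end{equation}
Throughout the paper $\zeta=1/\lambda$. The stationary and evolutionary flows are
\begin{equation}\label{Lax}
L_x=[\zeta L_0,L],\qquad L_t=[\zeta^2L_0+\zeta L_1,L].
\end{equation}
They do not raise the degree. They preserve \eqref{Constr}, since $\zeta L_0$ and $\zeta^2L_0+\zeta L_1$ can be replaced by their differences with $\zeta L$ and $\zeta^2L$, which are polynomials in $\lambda$. They are complete, since $|L(\lambda)|$ is conserved for real $\lambda$. The lowest coefficients give $(L_0)_x=[L_0,L_1]$ and $(L_0)_t=(L_1)_x$, which is the zero-curvature equation. So the flows commute, and $S=L_0$ solves \eqref{LL} with $S_1=L_1$.

We call such $S$ a \emph{finite-gap solution}. It is real analytic on $\Rbb^2$. If $L(x,0)$ has period $2\pi$, then so does $L(x,t)$ for all $t$.

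\begin{theorem}\label{T1}
Every smooth loop $\Tbb\to\Orb$ is the initial value of a unique smooth solution $S$ of \eqref{LL} on $\Tbb\times\Rbb$. There are finite-gap solutions $S^{(\nu)}:\Tbb\times\Rbb\to\Orb$ converging to $S$ in $C^m(\Tbb\times I)$ for every $m$ and every compact interval $I$.
\end{theorem}

Now let $G=\mathrm{SU}(n)$, $A=\rmi\diag(a_j)$ with distinct $a_j$, and $A_1=\rmi\diag(a_j')$. Let $\Gamma$ be a compact connected Riemann surface of genus $g$, with a function $\zeta$ having simple poles $\infty_1,\dots,\infty_n$ and simple zeros $0_1,\dots,0_n$. Denote by $\mathcal{A}$, $\theta$, $E$ its Abel map, $\theta$-function and prime form \cite{Fay}, with $\theta=1$ if $g=0$. Let $\Omega_1$, $\Omega_2$ be the differentials of the second kind with zero $\mathfrak{a}$-periods and principal parts $\rmi a_j\,d\zeta$ and $\rmi\,d(a_j\zeta^2+a_j'\zeta)$ at $\infty_j$. Let $2\pi\rmi\bm{p}_1$, $2\pi\rmi\bm{p}_2$ be their vectors of $\mathfrak{b}$-periods. For $\bm{z}_0\in\Cbb^g$ and nonzero constants $\gamma_k$ we introduce the matrix
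\begin{equation}\label{Theta}
\Xi_{kj}(x,t)=\gamma_k\exp\Big(-\int_{0_1}^{0_k}(x\Omega_1+t\Omega_2)\Big)\,
\frac{\theta\big(\mathcal{A}(\infty_j)-\mathcal{A}(0_k)+\bm{z}_0+x\bm{p}_1+t\bm{p}_2\big)}{E(\infty_j,0_k)},
\end{equation}
with all points and paths taken in one fundamental polygon.

\begin{theorem}\label{T2}
Over a generic orbit of $\mathrm{SU}(n)$ the solutions $S^{(\nu)}$ can be chosen with the following properties:
\begin{enumerate}
\item[\textup{(1)}] up to a constant $\mathrm{SU}(n)$ rotation $S^{(\nu)}=\Xi A\,\Xi^{-1}$, where $\Xi$ has the form \eqref{Theta} and is invertible for all real $x$, $t$;
\item[\textup{(2)}] the genus of the corresponding surface is $O(\nu)$;
\item[\textup{(3)}] $\|S^{(\nu)}-S\|_{C^m(\Tbb\times I)}=O(\nu^{-l})$ for all $m$, $l$ and compact $I$.
\end{enumerate}
\end{theorem}

\subsection{Integrals of motion and stability}
We write gauge transformations as $U^h=h^{-1}Uh-h^{-1}h_x$. With $\varphi(y)=(1-e^{-y})/y$ one has
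\begin{equation}\label{Gauge}
(U+W)^{e^X}=U+e^{-\ad X}W-\varphi(\ad X)\big(X_x-[U,X]\big).
\end{equation}
Since $K$ is connected, a smooth periodic solution has a smooth periodic frame $f$. Put $Q=-f^{-1}f_x$, $V=-f^{-1}f_t$ and $q=Q_{\mfr}$. Then $(\zeta S)^f=\zeta A+Q$ and $S_1=f(q+A_1)f^{-1}$, and \eqref{LL} becomes
\begin{equation}\label{Frame}
[A,V]=q_x-[Q_{\kfr}-A_1,q].
\end{equation}
At a fixed time one can also take a horizontal frame, for which $Q=q$. It satisfies $f(x+2\pi)=f(x)k_0$ with a constant $k_0\in K$.

\begin{proposition}\label{P1}
For smooth periodic solutions and $l\geqslant0$, a bound on $\|S(0)\|_{H^{l+1}}$ implies a bound on $\|S(t)\|_{H^{l+1}}$ independent of $t$.
\end{proposition}
\begin{proof}
We use the standard formal diagonalization. There is a unique series $X=\sum_{m\geqslant1}X_m\zeta^{-m}$, $X_m\in\mfr$, with
$$(\zeta A+Q)^{e^X}=\zeta A+D,\qquad D=\sum_{m\geqslant0}D_m\zeta^{-m},\quad D_m\in\kfr,$$
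because the order $\zeta^{-m}$ determines $[A,X_{m+1}]$ and $D_m$. The coefficient $D_m$ is a differential polynomial of weight $m+1$, if $Q$ and $\partial_x$ have weight 1. By uniqueness, a change of frame conjugates $D_m$, $m\geqslant1$, by an element of $K$. So $\rho_m=\langle A,D_m\rangle$ depends only on $S$.

In a periodic frame the transformed zero-curvature equation is $D_t-\tilde V_x+[\zeta A+D,\tilde V]=0$ with periodic $\tilde V$. Pairing it with $A$ removes the commutator. Hence $\int\rho_m\,dx$ is conserved.

We compute $\rho_m$ in a horizontal frame. By \eqref{Gauge} the part of $X$ linear in $q$ is $-\sum_{m\geqslant0}\zeta^{-m-1}J^{m+1}\partial_x^mq$, and $D$ starts with the quadratic term $\frac12[q,X]_{\kfr}$. Therefore
$$\int\rho_{2l+1}\,dx=\tfrac12\int|J^l\partial_x^lq|^2dx+\cdots.$$
For $l=0$ nothing is omitted, so $\|q\|_{L^2}$ is conserved. For $l\geqslant1$ each omitted term is the integral of a $K$-invariant multilinear form in $d\geqslant3$ factors carrying $2l+2-d$ derivatives. Such forms are periodic. Integrating by parts, we leave at most $l$ derivatives on one factor and fewer on the others. The Gagliardo-Nirenberg inequalities on $(0,2\pi)$ bound the term by $C\|q\|_{H^l}^{\sigma}\|q\|_{L^2}^{d-\sigma}$, where $\sigma=(2l+1-d/2)/l<2$. So $\|q\|_{H^l}$ stays bounded. By $f_x=-fq$ and $S_x=f[A,q]f^{-1}$, this is equivalent to a bound on $\|S\|_{H^{l+1}}$.
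\end{proof}

\begin{proposition}\label{P2}
Let $S$, $\tilde S$ be smooth solutions on $\Tbb\times I$, where $I\ni0$ is compact, and let $\sup|\tilde S-S|$ be sufficiently small. Then
$$\|\tilde S(t)-S(t)\|_{L^2}\leqslant C\|\tilde S(0)-S(0)\|_{L^2},\qquad t\in I,$$
where $C$ depends only on $S$, $I$ and a bound for $\|\tilde S\|_{C^2}$. In particular, smooth solutions are determined by their initial values.
\end{proposition}
\begin{proof}
Take for $\tilde S$ the frame $fe^Z$ with small $Z(x,t)\in\mfr$. Then $\tilde V=V-Z_t+O(|Z|)$ and $\tilde Q=Q-Z_x+[Q,Z]+r$, where $r=O(|Z|)$ and $r_x=O(|Z|+|Z_x|^2)$. Subtracting the two equations \eqref{Frame} we find
\begin{gather*}
Z_t=JZ_{xx}+(\mathcal{B}_1+\mathcal{B}_2)Z_x+O(|Z|+|Z_x|^2),\\
\mathcal{B}_1Y=-J[2Q_{\kfr}-A_1,Y],\qquad \mathcal{B}_2Y=-J[q,Y]_{\mfr}.
\end{gather*}
Integration by parts gives $\|Z_x\|_{L^4}^2\leqslant3\|Z_{xx}\|_{L^\infty}\|Z\|_{L^2}$, so the remainder is $O(\|Z\|_{L^2})$ in $L^2$.

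The operator $\mathcal{B}_1$ is symmetric, as a product of commuting skew operators. The operator $\mathcal{B}_2$ has zero diagonal blocks with respect to the eigenspaces of $\ad A$, because $q$ has no component in $\ker\ad A$. Hence $\mathcal{B}_2=[J,\mathcal{E}]$ with a smooth real operator $\mathcal{E}(x,t)$ on $\mfr$.

We remove $\mathcal{B}_2$ by a substitution of order $-1$, a device used for Schr\"odinger flows in \cite{Chi}. Let $\Lambda$ be the Fourier multiplier equal to $1/(\rmi k)$ for $|k|>\kappa$ and to zero otherwise, and put $Z'=Z+\mathcal{E}\Lambda Z$. For large $\kappa$ the $L^2$-norms of $Z$ and $Z'$ are equivalent. Up to terms of size $O(\|Z\|_{L^2})$ in $L^2$,
$$Z'_t-JZ'_{xx}=(\mathcal{B}_1+\mathcal{B}_2+\mathcal{E}J-J\mathcal{E})Z_x=\mathcal{B}_1Z'_x.$$
As $J$ is skew and $\mathcal{B}_1$ is symmetric, $\big|\frac{d}{dt}\|Z'\|_{L^2}^2\big|\leqslant C\|Z'\|^2_{L^2}$, and Gronwall's inequality gives the estimate. Applied on short intervals, it shows that the closed set of times at which two solutions coincide is also open.
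\end{proof}

\section{Finite-gap approximation over an arbitrary orbit}
\subsection{Closing the gaps}
Fix a smooth loop $S$. Take its horizontal frame, write $k_0=e^{2\pi B}$ with $B\in\kfr$, and multiply the frame on the right by $e^{-xB}$. This gives a periodic frame $f$ with
$$Q=B+q(x),\qquad q(x)\in\mfr.$$
Below $c$ and $C$ are positive constants depending only on the loop and on a smoothness index $s$.

Choose an orthonormal basis $\{e_a\}$ of $\mfr_{\Cbb}$ with $[A,e_a]=\rmi\alpha_ae_a$ and $[B,e_a]=\rmi\beta_ae_a$; here $\alpha_a\neq0$. The operator
$$\mathcal{D}X=X_x-[\zeta A+B,X]$$
multiplies the mode $e^{\rmi kx}e_a$ by $-\rmi\alpha_a(\zeta-\zeta_{ka})$, where $\zeta_{ka}=(k-\beta_a)/\alpha_a$. A unit interval contains a bounded number of the points $|\zeta_{ka}|$. So there is $d_0>0$ such that every interval $[\nu,\nu+1]$ contains a number $R$ with
\begin{equation}\label{Adm}
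\big||\zeta_{ka}|-R\big|\geqslant d_0\quad\text{for all }k,\,a.
\end{equation}
From now on $R$ is large and satisfies \eqref{Adm}. We call a mode \emph{low} if $|\zeta_{ka}|<R$, and \emph{high} otherwise. Low modes have $|k|\leqslant CR$, and high modes have $|k|\geqslant cR$.

Let $\mathcal{X}_s$, $s=0,1,\dots$, be the Banach algebra of matrix functions $F=\sum_kF_k(\zeta)e^{\rmi kx}$, with $F_k$ holomorphic in $R<|\zeta|\leqslant\infty$ and continuous up to the circle, and with finite norm
$$\|F\|_s=\sum_k(1+|k|)^s\sup_{|\zeta|\geqslant R}|F_k(\zeta)|.$$
A $\gfr_{\Cbb}$-valued $F$ is called real if $F(x,\bar\zeta)=-F(x,\zeta)^*$. On $\mfr_{\Cbb}$-valued functions we define two operators, mode by mode:
$$(\mathcal{P}F)_{ka}=\begin{cases}F_{ka}(\zeta_{ka})&\text{for high modes},\\0&\text{for low modes},\end{cases}\qquad
(\mathcal{T}F)_{ka}(\zeta)=\frac{\rmi}{\alpha_a}\,\frac{F_{ka}(\zeta)-(\mathcal{P}F)_{ka}}{\zeta-\zeta_{ka}}.$$
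The function $(\mathcal{T}F)_{ka}$ is holomorphic outside the circle and vanishes at infinity. We estimate it on the circle by \eqref{Adm}, and everywhere else by the maximum principle. Thus
\begin{equation}\label{Hom}
\mathcal{D}\mathcal{T}F=F-\mathcal{P}F,\qquad
\|\mathcal{T}F\|_s+\|\mathcal{P}F\|_s+R\,\|\partial_x^{-1}\mathcal{P}F\|_s\leqslant C\|F\|_s.
\end{equation}
The distances between different points $\zeta_{ka}$ do not enter these bounds. Both operators preserve reality, because conjugate modes have the same real $\zeta_{ka}$.

As in the $2\times2$ theory \cite{DM,KK}, we prescribe the low modes of a perturbation and solve for the high ones. The latter act as modifying terms in the sense of Moser \cite{Mos}.

\begin{proposition}\label{P3}
Fix $s$ and let $R$ be sufficiently large. Let $u:\Tbb\to\mfr$ be a combination of low modes with $\|u\|_{s+1}<1/R$. There are $Z:\Tbb\to\mfr$, whose low part is $u$, and a real $\mfr_{\Cbb}$-valued $X\in\mathcal{X}_s$, vanishing at $\zeta=\infty$, with the following properties:
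\begin{enumerate}
\item[\textup{(1)}] for $S_u=fe^ZAe^{-Z}f^{-1}$, $h=\exp(-Jq/\zeta)$ and $\Phi=fe^Zhe^X$ one has
\begin{equation}\label{NF}
(\zeta S_u)^\Phi=\zeta A+D(x,\zeta),\qquad D\in\mathcal{X}_s,\quad D(x,\zeta)\in\kfr_{\Cbb};
\end{equation}
\item[\textup{(2)}] $\|Z\|_{s+1}+\|X\|_s+\|D-B\|_s\leqslant C/R$;
\item[\textup{(3)}] $Z$ depends smoothly on $u$, and its variation satisfies $\|\delta Z-\delta u\|_s\leqslant CR^{-1}\|\delta u\|_s$.
\end{enumerate}
The functions $Z$, $X$ coincide with those constructed for $s=0$.
\end{proposition}
\begin{proof}
Put $Q_Z=Q^{e^Z}=e^{-\ad Z}Q-\varphi(\ad Z)Z_x$. We have
\begin{equation}\label{W}
(\zeta A+Q_Z)^h=\zeta A+B+W,\qquad W=W_0+h^{-1}(Q_Z-Q)h,
\end{equation}
where $W_0=(\zeta A+Q)^h-\zeta A-B$. Since $h^{-1}\zeta Ah=\zeta A-q+O(1/\zeta)$, the term $q$ cancels and $\|W_0\|_s\leqslant C/R$. By \eqref{Gauge}, property (1) means that $\big(e^{-\ad X}W-\varphi(\ad X)\mathcal{D}X\big)_{\mfr}=0$.

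We look for a solution in the form
$$X=\mathcal{T}F,\qquad Z=u+\partial_x^{-1}\mathcal{P}F$$
with a real $\mfr_{\Cbb}$-valued $F\in\mathcal{X}_s$. By \eqref{Hom} both functions are $C^1$ in $x$ at finite $\zeta$, and $\mathcal{D}X+Z_x=F+u_x$. The equation becomes
\begin{equation}\label{Fix}
F=-u_x+\mathcal{N}(F,u),\qquad
\mathcal{N}=\Big(W+Z_x+(e^{-\ad X}-1)W-(\varphi(\ad X)-1)\mathcal{D}X\Big)_{\mfr},
\end{equation}
in which
$$W+Z_x=W_0+(\Ad h^{-1}-1)(Q_Z-Q)+(e^{-\ad Z}-1)Q-(\varphi(\ad Z)-1)Z_x.$$

Consider the ball $\|F\|_s\leqslant\varepsilon\leqslant1$. There the functions $X$, $\mathcal{D}X$, $Z$, $Z_x$, $W$ have norms $O(\varepsilon+1/R)$ and bounded derivatives in $F$. The derivative of $Z$ in $F$ is $O(1/R)$ by \eqref{Hom}, and $\|h-\Ibb\|_s=O(1/R)$. Term by term we get
$$\|\partial_F\mathcal{N}\|\leqslant C(\varepsilon+1/R),\qquad \|\mathcal{N}(0,u)\|_s\leqslant C/R.$$
For a small fixed $\varepsilon$ and large $R$ the right-hand side of \eqref{Fix} is a contraction of the ball, with constant $1/2$. Its fixed point is smooth in $u$ and satisfies $\|F\|_s\leqslant C/R$, which gives (2). For large $R$ it lies in the ball used for $s=0$, and so coincides with the fixed point found there.

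At the fixed point $\|\partial_F\mathcal{N}\|\leqslant C/R$, and the same expressions give
$$\|\partial_u\mathcal{N}\,\delta u\|_s\leqslant C\|\delta u\|_s+CR^{-1}\|\delta u\|_{s+1}\leqslant C\|\delta u\|_s.$$
Differentiating \eqref{Fix} we obtain first $\|\delta F\|_s\leqslant CR\|\delta u\|_s$, and then $\|\delta F+\delta u_x\|_s\leqslant C\|\delta u\|_s$. Since $\mathcal{P}\delta u_x=0$, we have $\delta Z-\delta u=\partial_x^{-1}\mathcal{P}(\delta F+\delta u_x)$. Now (3) follows from \eqref{Hom}.
\end{proof}

The loop $S_u$ is real, periodic and lies on $\Orb$ by construction. No closing conditions remain to be imposed.

\subsection{Construction of the $L$-matrix}
Let $\Psi(x,\zeta)$ solve $\Psi_x=\zeta S_u\Psi$ with $\Psi(0,\zeta)=\Ibb$. The monodromy matrix $M(\zeta)=\Psi(2\pi,\zeta)$ is entire, and $M(\bar\zeta)^*=M(\zeta)^{-1}$. For distinct leading eigenvalues it is known that convergence of the formal diagonalization characterizes algebro-geometric potentials (\cite{HSS}, as quoted in \cite{Sch}). We need a version valid over any orbit.

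\begin{proposition}\label{P4}
The loop $S_u$ is the initial value of a finite-gap solution of period $2\pi$, whose matrix $L$ at $x=t=0$ commutes with $M$.
\end{proposition}
\begin{proof}
Let $\Theta_x=D\Theta$, $\Theta(0,\zeta)=\Ibb$. This matrix is holomorphic in $R<|\zeta|\leqslant\infty$ and commutes with $A$ and $A_1$. By \eqref{NF}
\begin{equation}\label{Psi}
\Psi(x,\zeta)=\Phi(x,\zeta)\,e^{x\zeta A}\,\Theta(x,\zeta)\,\Phi(0,\zeta)^{-1}.
\end{equation}
Consider the space $\mathcal{K}$ of $\gfr_{\Cbb}$-valued solutions of $[M,Y]=0$ over the field of meromorphic functions in $R<|\zeta|<\infty$. Put $Y'=\Ad\Phi(0,\zeta)^{-1}Y$. Its component in the eigenspace $\ad A=\rmi\alpha$ is fixed by $e^{2\pi\rmi\alpha\zeta}\Ad\Theta(2\pi,\zeta)$. If $\alpha\neq0$, this operator has norm less than 1 when $\alpha\,\mathrm{Im}\,\zeta$ is large, so the component vanishes identically. Therefore $\mathcal{K}$ is also defined by
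\begin{equation}\label{Ker}
[A,Y']=0,\qquad[\Theta(2\pi,\zeta),Y']=0.
\end{equation}

The first system defining $\mathcal{K}$ has entire coefficients, and the second has coefficients holomorphic at $\zeta=\infty$. In fixed coordinates on $\gfr_{\Cbb}$ the reduced echelon basis $Y_1,\dots,Y_r$ of $\mathcal{K}$ is unique, and can be computed from either system. So its entries are meromorphic on the whole sphere, that is, rational.

By \eqref{Ker} the function $Y=\Ad\Phi(0,\zeta)(A+\lambda A_1)$ belongs to $\mathcal{K}$. Thus $Y=\sum y_iY_i$, where the $y_i$ are some of the coordinates of $Y$, and are holomorphic at $\lambda=0$. Take a polynomial $p(\lambda)$ with $p(0)\neq0$ such that all $pY_i$ are Laurent polynomials. Replace each $y_i/p$ by its Taylor polynomial of high order. We obtain a polynomial $L(\lambda)\in\mathcal{K}$ with $L=Y+O(\lambda^2)$. After averaging with $-L(\bar\lambda)^*$, which has the same properties, its coefficients lie in $\gfr$.

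The function $L(x,\lambda)=\Psi L(\lambda)\Psi^{-1}$ is periodic in $x$ and holomorphic for $\lambda\neq0$. It grows at $\lambda=\infty$ no faster than $L(\lambda)$. Near $\lambda=0$, by \eqref{Psi} and \eqref{Ker},
$$L(x,\lambda)=\Ad\big(\Phi(x,\zeta)\Theta(x,\zeta)\Phi(0,\zeta)^{-1}\big)L(\lambda)=\Ad\Phi(x,\zeta)(A+\lambda A_1)+O(\lambda^2).$$
So it is a polynomial satisfying \eqref{Constr}, with $L_0=S_u$, and it solves the first equation \eqref{Lax}. The second flow extends it to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For each large integer $\nu$ take $R\in[\nu,\nu+1]$ satisfying \eqref{Adm}, and any $u$ with $\|u\|_0\leqslant e^{-\nu}$. For every $s$ Proposition \ref{P3} applies once $\nu$ is large. Since $Z-u$ consists of high modes, $\|Z-u\|_m\leqslant CR^{m-s}$ for $m\leqslant s$. Hence
\begin{equation}\label{Rate}
\|S_u-S\|_{C^m(\Tbb)}=O(\nu^{-l})\quad\text{for all }m,\,l.
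\end{equation}
Let $S^{(\nu)}$ be the solution given by Proposition \ref{P4}. By Proposition \ref{P1} and \eqref{LL}, each derivative of $S^{(\nu)}$ is bounded on $\Tbb\times\Rbb$ uniformly in $\nu$. So every subsequence has a further subsequence converging locally uniformly, with all derivatives, to a global solution with the given initial value. By Proposition \ref{P2} this solution is unique, and the whole sequence converges.
\end{proof}

Proposition \ref{P2} and \eqref{Rate} now give $\|S^{(\nu)}-S\|_{L^2(\Tbb\times I)}=O(\nu^{-l})$ for all $l$. Interpolation with the uniform bounds on derivatives gives the same rate in $C^m$. Thus part (3) of Theorem \ref{T2} holds for any choice of $u$ with $\|u\|_0\leqslant e^{-\nu}$.

\section{Integration in $\theta$-functions over a generic orbit}
\subsection{Removal of singularities}
In this section $G=\mathrm{SU}(n)$, the $a_j$ are distinct, and $s=0$. The matrices $B=\rmi\diag(b_j)$ and $D$ are diagonal. By \eqref{Psi} the eigenvalues of $M$ in $|\zeta|\geqslant R$ are single-valued:
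$$\mu_j=\mu_j^0\,\big(1+O(1/R)\big),\qquad\mu_j^0=e^{2\pi\rmi(a_j\zeta+b_j)}.$$
On the circle $|\zeta|=R$ condition \eqref{Adm} gives $|\mu_j^0-\mu_l^0|\geqslant c\max(|\mu_j^0|,|\mu_l^0|)$ for $j\neq l$. So the entire function $\Delta=\prod_{j<l}(\mu_j-\mu_l)^2$ has no zeros on the circle. By Rouch\'e's theorem it has as many zeros inside as $\prod_{j<l}(\mu_j^0-\mu_l^0)^2$, that is, at most $CR$.

Let $\Gamma$ be the normalization of the curve $\det(M(\zeta)-\mu\Ibb)=0$, completed by a point $\infty_j$ on each sheet $\mu=\mu_j$. It is a compact $n$-sheeted cover of the sphere. It is unramified over $|\zeta|\geqslant R$, and its total ramification is at most $CR$.

For $P=(\zeta,\mu)\in\Gamma$ denote by $\Pi(x,P)$ the spectral projector of $\Psi M\Psi^{-1}$ for the eigenvalue $\mu$. It is meromorphic in $P$, periodic in $x$, and
\begin{equation}\label{Pi}
\Pi_x=\zeta[S_u,\Pi],\qquad\Pi^2=\Pi,\qquad\Tr\Pi=1.
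\end{equation}
By \eqref{Psi} it has no poles over $R\leqslant|\zeta|\leqslant\infty$. For real $\zeta$ the matrix $M$ is unitary and the projectors are orthogonal, so there are no poles over the real axis. There are no branch points over it either: the projectors on different sheets have zero product, so at such a point $\Pi^2$ would vanish.

A pole of $\Pi\,d\zeta$ at finite $\zeta$ would force us to work on a singular curve. The next statement excludes such poles.

\begin{proposition}\label{P5}
For sufficiently large $R$ there are arbitrarily small $u$ such that $\Pi\,d\zeta$ is holomorphic over $\zeta\in\Cbb$ and $\Gamma$ is connected.
\end{proposition}
\begin{proof}
\emph{Choice of $u$.} Apply Proposition \ref{P3}(3) to $\delta u=\xi+\eta\cos x$ with $\xi,\eta\in\mfr$. It shows that $u\mapsto(S_u(0),S_u(\pi))\in\Orb\times\Orb$ is a submersion at $u=0$. The pairs for which the second matrix has no zero off-diagonal entries in an eigenbasis of the first form an open dense set, and such a pair commutes only with scalars. So any neighbourhood of $u=0$ contains a nonempty open set on which only scalars commute with all values of $S_u$.

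In this open set we choose $u$ with the largest number of distinct zeros of $\Delta$ in $|\zeta|<R$. Under small changes of $u$ no zero can split. Each zero $\zeta_0(u)$ is then given by a contour integral, and is smooth in $u$.

\emph{Variation of the curve.} We use an observation familiar from isoperiodic deformations \cite{GS}. The permutation of the sheets around $\zeta_0(u)$ is locally constant in $u$. Near a point of $\Gamma$ over $\zeta_0$ we can therefore write $\zeta=\zeta_0(u)+\tau^e$ and $\mu=m(\tau,u)$, with $m$ holomorphic in $\tau$. The function $m$ is smooth in $u$ on a small circle $|\tau|=\mathrm{const}$, and hence inside it by Cauchy's formula. For the variation at fixed $\zeta$ we get
$$\delta\mu\,d\zeta=\big(e\tau^{e-1}\delta m-m_\tau\,\delta\zeta_0\big)\,d\tau,$$
which is holomorphic. On the other hand $\delta M=\zeta M\int_0^{2\pi}\Psi^{-1}\delta S_u\Psi\,dx$, so
$$\delta\mu\,d\zeta=\mu\zeta\Big(\int_0^{2\pi}\Tr(\Pi\,\delta S_u)\,dx\Big)d\zeta.$$

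Suppose that $\Pi\,d\zeta$ has a pole over $\zeta_0\in\Cbb$. Then $\Delta(\zeta_0)=0$ and $0<|\zeta_0|<R$. Let $Y(x)\neq0$ be the leading Laurent coefficient of $\Pi$ at the pole. It is periodic, and by \eqref{Pi} and the last two formulas
\begin{equation}\label{Y}
Y_x=\zeta_0[S_u,Y],\qquad Y^2=0,\qquad\int_0^{2\pi}\Tr(Y\delta S_u)\,dx=0\quad\text{for all }\delta u.
\end{equation}
We show that this is impossible. Decompose $Y'=\Ad(fe^Z)^{-1}Y$ into its diagonal, low and high parts. In the rest of the proof $\|\cdot\|$ without a subscript is the $L^2$-norm.

\emph{The low part.} We have $\delta S_u=\Ad(fe^Z)[\varphi(\ad Z)\delta Z,A]$. So the last condition \eqref{Y} reads
$$\int_0^{2\pi}\Tr\big([A,Y']\,\varphi(\ad Z)\delta Z\big)\,dx=0,$$
and it extends by linearity to complex $\delta u$. There are at most $CR$ low modes. By Proposition \ref{P3} and the Cauchy-Schwarz inequality,
$$\|\varphi(\ad Z)\delta Z-\delta u\|\leqslant CR^{-1}\|\delta u\|_0\leqslant CR^{-1/2}\|\delta u\|.$$
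Taking $\delta u=[A,Y'_{\rm low}]^*$ we obtain $\|Y'_{\rm low}\|\leqslant CR^{-1/2}\|Y'\|$.

\emph{The high part.} At $\zeta=\zeta_0$ the first equation \eqref{Y} is $\mathcal{D}Y'=[Q_Z-B,Y']$. If $|\zeta_0|\leqslant R/2$, the eigenvalues of $\mathcal{D}$ on high modes have modulus at least $cR$. Hence $\|Y'_{\rm high}\|\leqslant CR^{-1}\|Y'\|$.

If $R/2<|\zeta_0|<R$, these eigenvalues have modulus at least $cd_0$. By \eqref{W} the function $Y''=h^{-1}Y'h$ satisfies $\mathcal{D}Y''=[W,Y'']$. The explicit formulas for $h$ and $W$ hold for all $\zeta\neq0$, and give $|h-\Ibb|+|W|\leqslant C/R$ at $\zeta_0$. So $\|Y''_{\rm high}\|\leqslant CR^{-1}\|Y''\|$, and again $\|Y'_{\rm high}\|\leqslant CR^{-1}\|Y'\|$.

\emph{The diagonal part.} From $Y^2=0$ we get $(Y'_{jj})^2=-\sum_{l\neq j}Y'_{jl}Y'_{lj}$. Hence $\sum_j|Y'_{jj}|^2\leqslant\sum_{j\neq l}|Y'_{jl}|^2$. Together the three estimates give $\|Y'\|\leqslant CR^{-1/2}\|Y'\|$, with $C$ independent of $R$, $u$ and $\zeta_0$. For large $R$ this is a contradiction.

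\emph{Connectedness.} Let $\Pi'(x,\zeta)$ be the sum of $\Pi$ over the sheets of one component of $\Gamma$. The sum over sheets of a holomorphic differential is holomorphic. So $\Pi'$ is holomorphic on the whole sphere, and does not depend on $\zeta$. By \eqref{Pi} it is then constant in $x$ and commutes with all values of $S_u$. Thus $\Pi'=\Ibb$, and the component is all of $\Gamma$.
\end{proof}

We take such $u$ with $\|u\|_0\leqslant e^{-\nu}$. The Riemann-Hurwitz formula gives $g\leqslant CR$, which is part (2) of Theorem \ref{T2}.

\subsection{Finite-gap integration}
It remains to prove part (1). After Proposition \ref{P5} this can be done by the classical method of Baker-Akhiezer functions \cite{Kr77,Dub}.

There are $n$ distinct points $0_k$ over $\zeta=0$. After a constant SU($n$) rotation, $\Pi(0,0_k)$ is the projector onto the $k$th coordinate axis. Extend $\Psi$ in time by $\Psi_t=(\zeta^2L_0+\zeta L_1)\Psi$. Then $\Psi=\Ibb$ at $\zeta=0$, and $L(x,t)=\Psi L(0,0)\Psi^{-1}$. The matrices $\Pi(x,t,P)=\Psi\Pi(0,P)\Psi^{-1}$ are the spectral projectors of $L(x,t)$. Near $\infty_j$ the corresponding eigenvalue is simple and equals $w_j=\rmi(a_j+a_j'\lambda)+O(\lambda^2)$. So $\Pi(x,t,P)$ is holomorphic at $\infty_j$, where it projects onto the eigenline of $S^{(\nu)}(x,t)$ with eigenvalue $\rmi a_j$. Over $\Cbb$ the differential $\Pi(x,t,P)\,d\zeta$ is holomorphic for all $x$, $t$.

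Let $\mathcal{L}$ be the dual of the bundle of eigenlines on $\Gamma$ at given $x$, $t$. Restriction of covectors maps the trivial bundle of rank $n$ on the sphere to the direct image $\zeta_*\mathcal{L}$. This map is an isomorphism. Indeed, its inverse sends a local section $\sigma$ to $\sum_{\zeta(P)=\zeta}\sigma(P)\circ\Pi(P)$, which is holomorphic by the above. Hence $\deg\mathcal{L}=g+n-1$, and $\mathcal{L}(-\sum0_l)$ has no nonzero sections.

The $k$th coordinate is a section of $\mathcal{L}$ which vanishes at $0_l$ for $l\neq k$, and not at $0_k$. Its other zeros form a divisor $\mathfrak{D}_k(x,t)$ of degree $g$. The class of $\mathfrak{D}_k-0_k$ is that of $\mathcal{L}(-\sum0_l)$. So this class does not depend on $k$, and $\mathfrak{D}_k$ is nonspecial. Put $\bm{z}=\mathcal{A}(0_k)-\mathcal{A}(\mathfrak{D}_k)-\bm{K}$, where $\bm{K}$ is the vector of Riemann constants. By Riemann's theorem $\mathfrak{D}_k$ is the zero divisor of
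$$\theta_k(P;\bm{z})=\theta\big(\mathcal{A}(P)-\mathcal{A}(0_k)+\bm{z}\big).$$
In particular $\theta(\bm{z})=\theta_k(0_k;\bm{z})\neq0$.

Let $v(P)$ be an eigenvector at $x=t=0$, and let $\bm{z}_0=\bm{z}(0,0)$. The expressions $\theta_k(P;\bm{z}_0)/E(P,0_k)$ have monodromy independent of $k$, and their ratios have the same divisors as the ratios of the components $v_k$. So, up to a factor common to all $k$,
\begin{equation}\label{v}
v_k(P)=\gamma_k\,\theta_k(P;\bm{z}_0)/E(P,0_k).
\end{equation}

Put $\psi=\Psi v$. Near $\infty_j$ we have $L\psi=w_j\psi$, so
$$\psi_x=\big(\zeta w_j-\zeta(L-L_0)\big)\psi,\qquad\psi_t=\big(\zeta^2w_j-\zeta^2(L-L_0-\lambda L_1)\big)\psi.$$
The subtracted matrices are holomorphic at $\lambda=0$. If $v$ is normalized to be holomorphic and nonzero at $\infty_j$, then $\psi$ is a holomorphic nonzero vector times $\exp\rmi\big(a_j\zeta x+(a_j\zeta^2+a_j'\zeta)t\big)$. Thus the function $\psi_k/v_k$ has these exponential singularities, the divisor $\mathfrak{D}_k(x,t)-\mathfrak{D}_k(0,0)$, and the value 1 at $0_k$.

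All periods of $d\log(\psi_k/v_k)$ lie in $2\pi\rmi\mathbb{Z}$. By the bilinear relations the Abel image of its divisor is $-x\bm{p}_1-t\bm{p}_2$. So we may take $\bm{z}=\bm{z}_0+x\bm{p}_1+t\bm{p}_2$, and
\begin{equation}\label{BA}
\frac{\psi_k}{v_k}=\exp\Big(\int_{0_k}^P(x\Omega_1+t\Omega_2)\Big)\frac{\theta_k(P;\bm{z})\,\theta(\bm{z}_0)}{\theta_k(P;\bm{z}_0)\,\theta(\bm{z})}.
\end{equation}
Indeed, both sides are single-valued and have the same divisor, singularities and value at $0_k$.

Multiply \eqref{v} by \eqref{BA}, drop the factors common to all $k$, and put $P=\infty_j$. The result is the $j$th column of \eqref{Theta}. It is nonzero, because the coordinate sections of $\mathcal{L}$ have no common zero. So it spans the eigenline of $S^{(\nu)}(x,t)$ with eigenvalue $\rmi a_j$. The $a_j$ are distinct, so $\Xi$ is invertible and $S^{(\nu)}=\Xi A\,\Xi^{-1}$. This completes the proof of Theorem \ref{T2}.

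\begin{note*}
For $n=3$ the surface $\Gamma$ is the normalization of the trigonal curve $\det(L(\lambda)-w\Ibb)=0$ of \cite{BH13}. This plane model may be singular, so $g$ can be less than the generic value $3N-2$. Over degenerate orbits we obtain polynomial $L$-matrices, but we do not claim a formula like \eqref{Theta}.
\end{note*}

\section*{References}
\begin{thebibliography}{99}
\bibitem{Takh} Takhtajan L A 1977 {\it Phys. Lett.} A {\bf 64} 235
\bibitem{SaRuij} Sasaki R and Ruijgrok Th W 1982 {\it Physica} A {\bf 113} 388
\bibitem{BH09} Bernatska J and Holod P 2009 A generalised Landau-Lifshitz equation for isotropic SU(3) magnet, arXiv:1001.0372
\bibitem{TT} Terng C-L and Thorbergsson G 2001 Completely integrable curve flows on Adjoint orbits, arXiv:math/0108154
\bibitem{BH13} Bernatska J and Holod P 2013 SU(3) magnet: finite-gap integration on the lowest genus curve, arXiv:1312.2421
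\bibitem{Kr77} Krichever I M 1977 {\it Russ. Math. Surveys} {\bf 32}(6) 185
\bibitem{Dub} Dubrovin B A 1985 {\it J. Soviet Math.} {\bf 28} 20
\bibitem{AHH} Adams M R, Harnad J and Hurtubise J 1993 {\it Commun. Math. Phys.} {\bf 155} 385
\bibitem{Ma} Ma W-X 2016 Trigonal curves and algebro-geometric solutions to soliton hierarchies, arXiv:1607.07532
\bibitem{BS} Bernatska J and Skrypnyk T 2025 Algebro-geometric integration of the Boussinesq hierarchy, arXiv:2507.19179
\bibitem{Mar} Marchenko V A 1974 {\it Mat. Sbornik} {\bf 95} 331
\bibitem{DM} Djakov P and Mityagin B 2006 {\it Russ. Math. Surveys} {\bf 61} 663
\bibitem{Kr89} Krichever I M 1989 {\it Russ. Math. Surveys} {\bf 44}(2) 145
\bibitem{Gri} Grinevich P G 2001 {\it Physica} D {\bf 152--153} 20, arXiv:nlin/0002020
\bibitem{KK} Klein S and Kilian M 2020 {\it SIGMA} {\bf 16} 011, arXiv:1801.07032
\bibitem{Sch} Schmidt M U 1996 Integrable systems and Riemann surfaces of infinite genus {\it Mem. Amer. Math. Soc.} {\bf 122}, arXiv:solv-int/9412006
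\bibitem{PWW} Pang P Y H, Wang H and Wang Y 2002 {\it Comm. Anal. Geom.} {\bf 10} 653
\bibitem{QS} Quaschner M and Steneker W 2026 Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233
\bibitem{Fay} Fay J D 1973 {\it Theta Functions on Riemann Surfaces} (Lecture Notes in Math. vol 352) (Berlin: Springer)
\bibitem{Chi} Chihara H 2008 Schr\"odinger flow into almost Hermitian manifolds, arXiv:0807.3395
\bibitem{Mos} Moser J 1967 {\it Math. Ann.} {\bf 169} 136
\bibitem{HSS} Haak G, Schmidt M and Schrader R 1992 {\it Rev. Math. Phys.} {\bf 4} 451
\bibitem{GS} Grinevich P G and Schmidt M U 1995 {\it Physica} D {\bf 87} 73
\end{thebibliography}

\end{document}
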